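\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\su{\mathsf{u}}
\newcommand\diag{{\rm diag}\,}

\begin{document}

\title[Isaacs equations]{Viscosity solutions of uniformly elliptic Isaacs equations with coefficients measurable in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for a uniformly nondegenerate Isaacs equation has a unique $L_d$-viscosity solution, and that this solution is locally in $C^{1+\chi}$, if the main coefficients are merely measurable in two variables and belong to $C^{\gamma}$, with $\gamma$ slightly below $1/2$, in the remaining ones. The other coefficients are bounded and measurable. Neither convexity nor a restriction on the constant of ellipticity is imposed. By Nadirashvili's example, two variables cannot be replaced with three. In the linear case we obtain weak uniqueness for the corresponding diffusions.
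\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to extend the uniqueness theory of uniformly nondegenerate Isaacs equations to equations with discontinuous main coefficients.

Let $d\geq3$ and $n=d-2$. We write points of $\bR^d$ as
$$
x=(y,z),\qquad y\in\bR^2,\quad z\in\bR^n .
$$
Let $A$ and $B$ be countable sets, and let $\bS$ be the set of symmetric $d\times d$ matrices. Suppose that for each $(\alpha,\beta)\in A\times B$ we have bounded Borel functions $a^{\alpha\beta}$, $b^{\alpha\beta}$, $c^{\alpha\beta}$, $f^{\alpha\beta}$ on $\bR^d$, with values in $\bS$, $\bR^d$, $[0,\infty)$, $\bR$, respectively. For $\su=(\su',\su'')$, where $\su'=(\su'_0,\dots,\su'_d)$ and $\su''\in\bS$, put
$$
F(\su,x)=\sup_{\alpha\in A}\inf_{\beta\in B}\big[a^{\alpha\beta}_{ij}(x)\su''_{ij}+b^{\alpha\beta}_i(x)\su'_i-c^{\alpha\beta}(x)\su'_0+f^{\alpha\beta}(x)\big].
$$
Repeated indices are summed. For any function $H(\su,x)$ we write $H[u](x)=H(u(x),Du(x),D^2u(x),x)$. We study the problem
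\begin{equation}\label{1.1}
F[u]=0\quad\text{in }G,\qquad u=g\quad\text{on }\partial G,
\end{equation}
in a bounded domain $G$ of class $C^2$.

Following \cite{CCKS}, we call $w\in C(\bar G)$ an $L_d$-viscosity subsolution if
$$
\operatornamewithlimits{ess\,lim\,sup}_{x\to x_0}F(w(x),D\phi(x),D^2\phi(x),x)\geq0
$$
whenever $\phi\in W^2_{d,loc}(G)$ and $w-\phi$ has a local maximum at $x_0\in G$. Supersolutions are defined symmetrically, and a solution is both. Solutions exist for arbitrary measurable uniformly nondegenerate coefficients \cite{CKLS}. The difficulty is their uniqueness, and we recall what is known about it.

The first comparison theorems are due to Jensen \cite{Je} (1988) and Ishii \cite{Is} (1989). Ishii and Lions \cite{IL} (1990) treated $a$ of class $C^{1/2+\varepsilon}$, and Trudinger \cite{Tr88}, \cite{Tr89} reached $C^{1/2-\varepsilon}$. Jensen and \'Swi{\c e}ch \cite{JS} (2005) kept Trudinger's condition on $a$ and allowed $b,c,f$ to be measurable; see \cite{Kr17} for the parabolic case. Krylov \cite{Kr14} (2014) gave a new proof of Trudinger's theorem, with a rate of approximation, by placing the solution between two $C^{1,1}$ solutions of cut-off equations. That article is our starting point. In all these results $a$ is H\"older continuous in every variable.

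For discontinuous $a$, uniqueness holds whenever there is a solution in $W^2_{d,loc}$ (see \cite{CCKS}). This covers the plane, convex equations with VMO coefficients, and equations close to the Laplace equation. Nonconvex equations in higher dimensions have singular solutions \cite{NV}, and no such solvability theory is available for them. Two operators with constant coefficients separated by a hyperplane are treated in \cite{SS}. On the negative side, Nadirashvili \cite{Na} (1997) showed that uniqueness fails for linear equations in $\bR^3$ with measurable coefficients; see also Safonov \cite{Sa}.

More is known for linear equations (see \cite{BP}, \cite{Kr04}). Kim and Krylov \cite{KK} (2007) proved solvability in $W^2_p$, $p\geq2$, when $a$ is measurable in one variable and VMO in the others. Dong and Krylov \cite{DK} (2010) allowed two measurable variables, but only for $p$ near $2$, which is below the range $p\ge d$ needed in the above uniqueness argument.

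As for regularity, $C^{1+\chi}$ estimates without convexity were obtained by Caffarelli \cite{Ca}, Trudinger \cite{Tr89}, \'Swi{\c e}ch \cite{Sw}, and Krylov \cite{KrV}. They all require the oscillation of $a$ in all the spatial variables to be small, at least in the mean.

Here we prove uniqueness and $C^{1+\chi}$ regularity assuming that $a$ is of class $C^{1/2-\varepsilon}$ in $z$ only, where $\varepsilon>0$ depends on the dimension and the bounds on the coefficients. Nothing but measurability is required of $a$ in $y$, or of $b,c,f$ in any variable. To the best of our knowledge the result is new even if $a$ is independent of $z$, and the uniqueness assertion is new even for linear equations. The number of measurable variables is optimal. We do not claim that the exponent in $z$ is optimal, and we do not consider finite-difference approximations.

The variables $y$ cannot be doubled, and doubling only $z$ produces an error proportional to $|D^2u|$, which is not known to be summable. Our main tool for handling this error is the estimate
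\begin{equation}\label{1.2}
\int_G|D^2u|^p\,dm\leq N\int_G|DD_zu|^p\,dm+\text{lower-order terms},
\end{equation}
valid for some $p>1$. Here $u$ solves an arbitrary uniformly elliptic equation, and $m$ is the Green measure of an arbitrary, unrelated, uniformly elliptic operator. To prove \eqref{1.2} we slice the contact set in Aleksandrov's estimate by two-dimensional surfaces and apply the planar $W^2_{2+\varepsilon}$ estimate on each of them. The right-hand side of \eqref{1.2} is then absorbed by what one gains from sup-convolution in $z$.

Several other ingredients are borrowed. The use of cut-off equations comes from \cite{Kr12}, \cite{Kr14}. The gain from sup-convolution is a form of the inequality of Ishii and Lions \cite{IL}, and we sharpen it by subtracting a mollified gradient, in the spirit of \cite{CIL}, \cite{Kr14}. The properties of Green measures go back to Fabes and Stroock \cite{FS}, and integrating against them resembles Evans's adjoint method \cite{Ev}. The good-$\lambda$ and perturbation arguments follow the pattern of \cite{Ca}.

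The main results are stated in Section \ref{s2}, where two of them are deduced from the other two. Section \ref{s3} contains three lemmas, Section \ref{s4} the proof of \eqref{1.2}, and Section \ref{s5} an estimate of the dependence of solutions on the operator. Theorems \ref{t2.2} and \ref{t2.3} are proved in Sections \ref{s6} and \ref{s7}.

\section{Main results}\label{s2}

Fix $\delta\in(0,1)$ and $K_0\geq1$. Let $\bS_\delta$ be the set of symmetric matrices with eigenvalues in $[\delta,\delta^{-1}]$. Set
$$
\rho(x)={\rm dist}\,(x,G^c),\qquad G_\varepsilon=\{\rho>\varepsilon\},
$$
and let $B_r(x)$ be the open ball of radius $r$ centered at $x$, with $B_r=B_r(0)$. A constant $\chi\in(0,1)$, depending only on $d$ and $\delta$, will be chosen in Section \ref{s6}. We put
$$
\gamma=1/2-\chi/4 .
$$

\begin{assumption}\label{a2.1}
(i) For all values of the indices and arguments
$$
a^{\alpha\beta}\in\bS_\delta,\quad |b^{\alpha\beta}_i|\leq\delta^{-1},\quad 0\leq c^{\alpha\beta}\leq\delta^{-1},\quad |f^{\alpha\beta}|\leq K_0,
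$$
and $\|g\|_{C^{1,1}(\bR^d)}\leq K_0$.

(ii) For all $\alpha,\beta,y,z,\bar z$
$$
|a^{\alpha\beta}(y,z)-a^{\alpha\beta}(y,\bar z)|\leq K_0|z-\bar z|^\gamma .
$$
\end{assumption}

We call $H(\su,x)$ a \emph{$\delta$-operator} if it is measurable in $x$ and Lipschitz continuous in $\su$, the function $H(0,x)$ is bounded, and at the points of differentiability in $\su$
$$
(H_{\su''_{ij}})\in\bS_\delta,\qquad |H_{\su'_k}|\leq\delta^{-1},\quad k\geq1,\qquad 0\leq-H_{\su'_0}\leq\delta^{-1}.
$$
This class contains $F$. It is closed under maxima, minima, convex combinations, mollification in $x$, and the map $H\to-H(-\su,x)$. Denote by $\cL_\delta$ the set of linear operators $L=a_{ij}D_{ij}+b_iD_i-c$ with measurable coefficients bounded as in Assumption \ref{a2.1} (i). By Hadamard's formula, $H[u]-H[v]=L(u-v)$ for some $L\in\cL_\delta$.

We call $u$ \emph{regular} if $u\in W^2_q(G)$ for all $q<\infty$ and $\rho|D^2u|$ is bounded. Equations for such functions hold almost everywhere. The following is part of Theorem 1.1 of \cite{Kr12}.

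\begin{theorem}\label{t2.1}
There exist $\hat\delta\in(0,\delta]$, $\chi_0\in(0,1)$, and a positive homogeneous $\hat\delta$-operator $P=P_\delta(\su)$, all determined by $d$ and $\delta$, with the following property. For any $\delta$-operator $H$, $K\geq0$, and $g\in C^{1,1}(\bar G)$, the equation $\max(H[u],P[u]-K)=0$ has a unique regular solution equal to $g$ on $\partial G$. Moreover,
$$
\|u\|_{C^{\chi_0}(G)}\leq N(\delta,G)\big(\sup|H(0,\cdot)|+\|g\|_{C^{\chi_0}(G)}\big).
$$
\end{theorem}

As in \cite{Kr14}, let $u_K$ and $v_K$ be the regular solutions of
\begin{equation}\label{2.1}
\max(F[u_K],P[u_K]-K)=0,\qquad \min(F[v_K],-P[-v_K]+K)=0
\end{equation}
equal to $g$ on $\partial G$. Since $F[u_K]\leq0\leq F[v_K]$, the maximum principle gives $v_K\leq u_K$. It also shows that $u_K$ decreases and $v_K$ increases in $K$.

We write $u\in\cR(\chi,M)$ if $\|u\|_{C^\chi(G)}\leq M$ and, for all $x\in G$,
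$$
\rho^{1-\chi}(x)|Du(x)|+\rho(x)[Du]_{C^\chi(B_{\rho(x)/2}(x))}\leq M .
$$

\begin{theorem}\label{t2.2}
There is $M=M(d,\delta,K_0,G)$ such that $u_K,v_K\in\cR(\chi,M)$ for all $K\geq0$.
\end{theorem}

The next theorem is the heart of the article.

\begin{theorem}\label{t2.3}
We have $u_K-v_K\to0$ uniformly in $G$ as $K\to\infty$. If $b,c,f$ also satisfy the condition in Assumption \ref{a2.1} (ii), then
$$
0\leq u_K-v_K\leq NK^{-\xi},\qquad K\geq1,
$$
where $\xi=\xi(d,\delta)>0$ and $N=N(d,\delta,K_0,G)$.
\end{theorem}

\begin{theorem}\label{t2.4}
(i) The function $w=\lim_{K\to\infty}u_K$ is an $L_d$-viscosity solution of \eqref{1.1}, and $w\in\cR(\chi,M)$.

(ii) Any $L_d$-viscosity subsolution that is at most $g$ on $\partial G$ is at most $w$ in $G$. Any supersolution that is at least $g$ on $\partial G$ is at least $w$. In particular, $w$ is the only $L_d$-viscosity solution of \eqref{1.1}.
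\end{theorem}

Proof. For any $\phi\in W^2_{d,loc}$ we have $\max(F[\phi],P[\phi]-K)\to F[\phi]$ in $L_{d,loc}$. Hence (i) follows from Theorem \ref{t2.2} and the stability theorem for $L_d$-viscosity solutions (Theorem 3.8 of \cite{CCKS}).

Take $\phi_0\in C^2(\bar G)$ such that $\phi_0\geq0$ and $L\phi_0\leq-1$ for all $L\in\cL_\delta$. Let $u$ be a subsolution as in (ii), and let $\phi=u_K+\varepsilon\phi_0$. If $u-\phi$ had a positive maximum, it would be attained in $G$, and almost everywhere near that point we would have
$$
F(u,D\phi,D^2\phi,x)\leq F[\phi]\leq F[u_K]-\varepsilon\leq-\varepsilon,
$$
contrary to the definition. Thus $u\leq u_K$. In the same way every supersolution is at least $v_K$, and it remains to apply Theorem \ref{t2.3}. The theorem is proved.

\begin{theorem}\label{t2.5}
Let $a$ and $b$ be independent of $\alpha,\beta$ and satisfy Assumption \ref{a2.1}. Then, for every starting point, all weak solutions of the equation $dx_t=\sqrt{2a(x_t)}\,dW_t+b(x_t)\,dt$ have the same law.
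\end{theorem}

Proof. Take a ball $G$, a bounded continuous $f$, $g=0$, and a constant $c\in(0,\delta^{-1}]$. Let $\tau_G$ be the exit time from $G$. It\^o's formula for functions in $W^2_d$ (Section 2.10 of \cite{Kr80}) shows that, for any solution starting at $x\in G$,
$$
v_K(x)\leq E\int_0^{\tau_G}e^{-ct}f(x_t)\,dt\leq u_K(x).
$$
By Theorem \ref{t2.3} the expectation does not depend on the solution. Letting $G\uparrow\bR^d$ and inverting the Laplace transform, we see that the distribution of each $x_t$ is unique. As this holds for all starting points, the law is unique (Section 6.2 of \cite{SV}). The theorem is proved.

\begin{remark}
Theorems \ref{t2.3}--\ref{t2.5} become false if $y$ is allowed to range over $\bR^3$. For $d=3$ this is the result of \cite{Na}. For $d>3$ it suffices to add independent Brownian coordinates to that example.
\end{remark}

\section{Auxiliary results}\label{s3}

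In Sections \ref{s3}--\ref{s5} the number $\delta\in(0,1)$ is arbitrary. By $N$ we denote constants depending only on $d$, $\delta$, $G$ and, where they are present, $\chi$, $p$, $M$. Discs in $\bR^2$ are denoted by $B'_r$. For symmetric matrices of any size put $\cM(X)=\sup_{a\in\bS_\delta}{\rm tr}\,aX$.

We write $u\in S(\mu)$ if $u\in C^{1,1}_{loc}$ and $|a_{ij}D_{ij}u|\leq\mu$ almost everywhere for some measurable $\bS_\delta$-valued $a$. A function $U(y)$ is a \emph{planar $\mu$-subsolution} if it is semiconvex and $\cM(D^2U)\geq-\mu$ in the viscosity sense. It is a planar $\mu$-supersolution if $-U$ is a planar $\mu$-subsolution.

We will often use the following observation. Let $u\in S(\mu)$, where $\mu$ is a constant, and suppose that for every $y$ the maximum of $u(y,\cdot)$ over a fixed closed ball is attained inside this ball. Then $\max_zu(y,z)$ is a planar $\mu$-subsolution. Indeed, a smooth function of $y$ touching the maximum from above also touches $u$ from above, and Bony's maximum principle applies. Likewise, $\min_zu(y,z)$ is a planar $\mu$-supersolution.

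\begin{lemma}\label{l3.1}
There is $p_0=p_0(\delta)>1$ with the following property. Let $U$ be a planar $1$-subsolution and $V$ a planar $1$-supersolution in $B'_2$, both continuous in $\bar B'_2$, and let $-1\leq U\leq V\leq1$. Then there is a function $\Theta$ such that
$$
U\leq\Theta\leq V\quad\text{in }B_2',\qquad \|\Theta\|_{W^2_{2p_0}(B'_{3/2})}\leq N(\delta).
$$
\end{lemma}

Proof. We solve the double obstacle problem for the Laplacian by penalization. Let
$$
\Delta\Theta_k=k(\Theta_k-V)_+-k(U-\Theta_k)_+\quad\text{in }B'_2,\qquad \Theta_k=U\quad\text{on }\partial B'_2 .
$$
At a positive maximum of $U-\Theta_k$ the semiconvexity of $U$ gives $\Delta\Theta_k\geq-C$, with $C$ independent of $k$. Hence $k(U-\Theta_k)\leq C$ everywhere. Similarly $k(\Theta_k-V)\leq C$. Thus $\Delta\Theta_k$ is bounded, and a subsequence converges locally uniformly to a function $\Theta$ that belongs to $W^2_{q,loc}$ for all $q<\infty$ and lies between $U$ and $V$.

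On the open set $\{\Theta>U\}$ we have $\cM(D^2\Theta)\geq\Delta\Theta\geq0$. At almost every point of $\{\Theta=U\}$ the function $\Theta$ is twice differentiable and touches $U$ from above, so that $\cM(D^2\Theta)\geq-1$. Similarly, $\cM(-D^2\Theta)\geq-1$ almost everywhere. Therefore $|a_{ij}D_{ij}\Theta|\leq1$ for a measurable $\bS_\delta$-valued $a$. In the plane, interior $W^2_q$ estimates hold for such operators for some $q=q(\delta)>2$ (Campanato \cite{Cam}). The lemma is proved.

\begin{lemma}\label{l3.2}
For any $\mu>0$ there is $\kappa=\kappa(\mu,d,\delta)>0$ such that, if $u\in S(1)$ and $|u|\leq1$ in $B_2$ and
$$
|\{x\in B_2:|DD_zu|>\kappa\}|\leq\kappa,
$$
then $|u(y,z)-u(y,0)-q\cdot z|\leq\mu$ in $B_1$ for some $q\in\bR^n$.
\end{lemma}

Proof. Take functions $u_k$ satisfying the assumptions with $\kappa_k\to0$. By the Krylov--Safonov theorem we may assume that $u_k\to u$ locally uniformly. It suffices to show that $u=h(y)+q\cdot z$ in $B_1$ with a constant $q$.

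We claim that, if a paraboloid $\phi$ touches $u$ from above, then
\begin{equation}\label{3.1}
D^2\phi\geq\diag(X,0)\quad\text{for a $2\times2$ matrix $X$ with}\quad\cM(X)\geq-1 .
\end{equation}
Such matrices $X$ are bounded in terms of $D^2\phi$, so we may assume that the touching is strict. Consider the upper contact set of $u_k-\phi$ in a small ball about the point of touching. For large $k$ its image under $D(u_k-\phi)$ contains a fixed ball. On this set $D^2u_k\leq D^2\phi$, and hence $D^2u_k$ is bounded there uniformly in $k$, because $u_k\in S(1)$. By the area formula the measure of the set stays away from zero. It therefore contains a point at which
$$
|DD_zu_k|\leq\kappa_k,\qquad D^2u_k\leq D^2\phi,\qquad \cM(D^2u_k)\geq-1 .
$$
Letting $k\to\infty$ we get \eqref{3.1}. The same claim holds for $-u$.

By \eqref{3.1} the function $u$ is both convex and concave in $z$, so that $u=h(y)+q(y)\cdot z$. Fix $z_0$ with $|z_0|\leq1/2$, and restrict to the plane $z=z_0$ the usual sup- and inf-convolutions of $u$ in all the variables. By \eqref{3.1} these restrictions are a planar $1$-subsolution and a planar $1$-supersolution in $B'_{5/3}$. They converge uniformly to $u(\cdot,z_0)$ and become ordered after subtracting a small constant from the first one. Lemma \ref{l3.1} shows that $u(\cdot,z_0)\in W^2_{2p_0}(B'_{5/4})$. Hence $h$ and $q$ belong to this space and are twice differentiable almost everywhere.

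If $y$ is such a point, then $u$ has a second-order expansion at $(y,0)$. Its Hessian $Y$ has zero $zz$-block, and $Y\geq\diag(X,0)$ for some $X$ by \eqref{3.1}. This forces the $yz$-block, which is $Dq(y)$, to vanish. Thus $q$ is constant, and the lemma is proved.

Let $L\in\cL_\delta$ have smooth coefficients, and let $x_*\in G$. There is an absolutely continuous measure $m\geq0$ on $G$ such that $u(x_*)=-\int Lu\,dm$ for all $u\in W^2_d(G)$ vanishing on $\partial G$. We call all such $m$ \emph{Green measures}. Aleksandrov's estimate, and the barrier $\rho^{2-\nu}$ near $\partial G$, give
\begin{equation}\label{3.2}
\int|h|\,dm\leq N\|h\|_{L_d(G)},\qquad \int\rho^{-\nu}\,dm\leq N(\nu),\quad 1<\nu<2 .
\end{equation}
Now let $L\in\cL_\delta$ be arbitrary, let $u\in W^2_d(G)$ vanish on $\partial G$, and let $Lu\geq h$. Mollifying the coefficients of $L$ and using \eqref{3.2}, we obtain
\begin{equation}\label{3.3}
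\sup_Gu\leq\sup_m\Big(-\int h\,dm\Big),
\end{equation}
where $m$ ranges over all Green measures.

\begin{lemma}\label{l3.3}
There is $r_0=r_0(d,\delta,G)>0$ such that the following holds for any Green measure $m$ and any ball $B_r(x)$ with $r\leq r_0\rho(x)$. Change the coordinates by a translation and a dilation so that this ball becomes $B_1$. Then

(i) $m(B_1)\leq Nm(B_{1/5})$;

(ii) for any $\varepsilon>0$ there is $\kappa=\kappa(\varepsilon,d,\delta,G)>0$ such that $E\subset B_1$ and $m(E)\leq\kappa m(B_1)$ imply $|E|\leq\varepsilon$;

(iii) for any Borel $E\subset B_1$ with $m(E)>0$ there are $\tau>0$ and a concave function $\Gamma\in C^{1,1}_{loc}(\bR^d)$ such that
$$
m(E)\leq N\tau m(B_1),\quad |D\Gamma|\leq\tau,\quad |D^2\Gamma|\leq N,\quad \tau^d\leq N\int_E\det(-D^2\Gamma)\,dx .
$$
\end{lemma}

Proof. In the new coordinates the lower-order coefficients of $L$ are bounded by $Nr_0$. Let $\psi_E$ solve $L\psi_E=-I_E$ in $B_2$ with zero boundary data, where $I_E$ is the indicator of $E$. Put $\tau=\max\psi_E$ and $E'=B_{1/5}$. A standard barrier gives $\psi_{E'}\geq1/N$ in $\bar B_1$, so that $N_1\tau\psi_{E'}>\psi_E$ in $\bar B_1$ for a suitable $N_1$.

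Let $V$ solve $LV=I_E-N_1\tau I_{E'}$ in $G$ with zero boundary data, and suppose that $\min V=-s<0$. By the maximum principle $V\geq N_1\tau\psi_{E'}-\psi_E-s$ in $B_2$. Hence $V>-s$ in $\bar B_1$, and then also in $G\setminus \bar B_1$, where $LV=0$. This contradiction shows that $V\geq0$. In particular $V(x_*)\geq0$, which means that
\begin{equation}\label{3.4}
m(E)\leq N_1\tau m(B_{1/5}).
\end{equation}
Since $\tau\leq N|E|^{1/d}$, we get (i) and the inequality $m(E)\leq N|E|^{1/d}m(B_1)$. These hold for all balls near the given one, so $m$ is locally an $A_\infty$ weight with uniform constants. The $A_\infty$ relation is symmetric (see \cite{CF}, \cite{FS}), and this is (ii).

To prove (iii), write $\psi=\psi_E$ and, for $|\xi|\leq\tau/8$, set
$$
\psi^*(\xi)=\max_{\bar B_2}(\psi(x)-\xi\cdot x).
$$
Let $x_\xi$ be a maximum point. Then $\psi(x_\xi)\geq\tau/2$. A barrier in the annulus gives $\psi\leq N\tau(2-|x|)$, so that ${\rm dist}\,(x_\xi,\partial B_2)\geq1/N$. The function $v=\psi^*(\xi)+\xi\cdot x-\psi$ is nonnegative, vanishes at $x_\xi$, and satisfies $Lv\leq N$. By the weak Harnack inequality (Theorem 9.22 of \cite{GT}), for any $s\leq1/N$ and any unit vector $e$ there is $x\in B_s(x_\xi)$ such that
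$$
(x-x_\xi)\cdot e\geq s/2,\qquad v(x)\leq N_2s^2 .
$$
Given $\bar\xi\neq\xi$ with $|\bar\xi|\leq\tau/8$, take $e=(\xi-\bar\xi)/|\xi-\bar\xi|$ and $s=|\xi-\bar\xi|/(4N_2)$. This $s$ is admissible if $N_2$ is large, because $\tau\le N$. We obtain
$$
\psi^*(\bar\xi)\geq\psi(x)-\bar\xi\cdot x\geq\psi^*(\xi)-x_\xi\cdot(\bar\xi-\xi)+|\bar\xi-\xi|^2/(16N_2).
$$
Thus $\psi^*$ is strongly convex. It follows that the concave function
$$
\Gamma(x)=\min_{|\xi|\leq\tau/8}(\psi^*(\xi)+\xi\cdot x)
$$
satisfies $|D\Gamma|\leq\tau$ and $|D^2\Gamma|\leq N$. Moreover, $\Gamma\geq\psi$ in $B_2$, and at $x_\xi$ we have $\Gamma=\psi$ and $D\Gamma=\xi$. Hence the integral of $\det(-D^2\Gamma)$ over the set $\{\Gamma=\psi\}$ is at least $|B_{\tau/8}|$.

At almost all points of this set lying outside $E$ we have $D\psi=D\Gamma$, $D^2\psi\leq D^2\Gamma\leq0$, and $L\psi=0$. This gives $|D^2\Gamma|\leq Nr_0\tau$ at these points. For small $r_0$ they contribute at most $|B_{\tau/8}|/2$ to the integral. Together with \eqref{3.4} this yields (iii). The lemma is proved.

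\section{An estimate of second-order derivatives}\label{s4}

For a function $u$ put
$$
e(x,r)=r^{-2}\inf_l\sup_{B_r(x)}|u-l|,
$$
where the infimum is taken over all affine functions. The following lemma is the point at which the dimension of $y$ matters.

\begin{lemma}\label{l4.1}
Let $m$ be a Green measure and let the coordinates be as in Lemma \ref{l3.3}. Let $\Lambda\geq1$ and $\mu=\Lambda^{-p_0}$. Suppose that $u\in S(1)$ and $|u|\leq1$ in $B_5$. Let $E\subset B_1$ be a Borel set such that, for every $x_0=(y_0,z_0)\in E$, we have $\sup_{r\leq1/2}e(x_0,r)\geq\Lambda$ and
\begin{equation}\label{4.1}
|u(y,z)-u(y,z_0)-D_zu(x_0)\cdot(z-z_0)|\leq\mu|x-x_0|^2
\end{equation}
for $|y|\leq2$, $|z|\leq4$. Then $m(E)\leq N\Lambda^{-p_0}m(B_1)$.
\end{lemma}

Proof. We may assume that $E$ is compact, $m(E)>0$, and $\Lambda$ is large. Using \eqref{4.1} with $y=0$, we see that the oscillation of $D_zu$ on $E$ is at most $N\mu$. After subtracting a linear function of $z$ from $u$, we may assume that $|D_zu|\leq N\mu$ on $E$ and $|u|\leq N$.

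Take $\tau$ and $\Gamma$ from Lemma \ref{l3.3} (iii), with $\Gamma(0)=0$. We have to prove that $\tau\leq N\Lambda^{-p_0}$, so we may assume that $\tau\geq\mu$. Introduce
$$
\Psi=\mu(\Gamma/\tau-5|z|^2),\qquad \xi(x)=D_z(u+\Psi)(x).
$$
Then $|D^2\Psi|\leq N$, $|D_y\Psi|\leq\mu$, and $|\xi(x)|\leq N\mu$ on $E$. We slice $E$ by the level sets of $\xi(x)$.

\emph{Step 1. Each slice is small.} Fix $\xi$ such that $E_\xi=\{x\in E:\xi(x)=\xi\}$ is not empty. For $|y|\leq2$ set
$$
v=u+\Psi-\xi\cdot z,\qquad U(y)=\max_{|z|\leq4}v(y,z).
$$
For $x_0\in E_\xi$ put
$$
h_{x_0}(y)=u(y,z_0)+\Psi(x_0)-\xi\cdot z_0+D_y\Psi(x_0)\cdot(y-y_0).
$$
By \eqref{4.1}, the concavity of $\Gamma$, and the equality $\xi(x_0)=\xi$,
\begin{equation}\label{4.2}
v(y,z)\leq h_{x_0}(y)+\mu|y-y_0|^2-4\mu|z-z_0|^2 .
\end{equation}
On the other hand, the bounds on $\Psi$ give
$$
v(y,z_0)\geq h_{x_0}(y)-\min(2\mu|y-y_0|,N|y-y_0|^2).
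$$
Since $|y-y_0|<3$, the maximum defining $U$ is attained where $4|z-z_0|^2\leq15$, and hence at an interior point. Therefore $U$ is a planar $N$-subsolution, and
\begin{equation}\label{4.3}
-N|y-y_0|^2\leq U(y)-h_{x_0}(y)\leq\mu|y-y_0|^2 .
\end{equation}

Next, define
\begin{align*}
V_{x_0}(y)={}&\min_{|z|\leq4}\big[u(y,z)-D_zu(x_0)\cdot(z-z_0)+2\mu|z-z_0|^2\big]\\
&+2\mu|y-y_0|^2+\big[h_{x_0}(y)-u(y,z_0)\big].
\end{align*}
The last bracket is an affine function. By \eqref{4.1} the minimum is attained where $|z-z_0|\leq|y-y_0|<3$, again at an interior point. Thus $V_{x_0}$ is a planar $N$-supersolution, and \eqref{4.1} also gives
\begin{equation}\label{4.4}
\mu|y-y_0|^2\leq V_{x_0}(y)-h_{x_0}(y)\leq2\mu|y-y_0|^2 .
\end{equation}
The function $V=\min_{x_0\in E_\xi}V_{x_0}$ is a planar $N$-supersolution as well, and $U\leq V$. Lemma \ref{l3.1} provides a single function $\Theta$ between $U$ and $V$ whose norm in $W^2_{2p_0}(B'_{3/2})$ is at most $N$.

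By \eqref{4.3} and \eqref{4.4}, $|\Theta-h_{x_0}|\leq N|y-y_0|^2$ for every $x_0\in E_\xi$. In view of \eqref{4.1}, this means that $u(x)$ differs from $\Theta(y)$ by an affine function and an error not exceeding $N|x-x_0|^2$. By the Sobolev inequality in the plane, for $r\leq1/2$,
$$
e(x_0,r)\leq N+N\Big(r^{-2}\int_{|y-y_0|<r}|D^2\Theta|^2\,dy\Big)^{1/2}.
$$
Hence the Hardy--Littlewood maximal function of $|D^2\Theta|^2I_{B'_{3/2}}$ is at least $\Lambda^2/N$ at $y_0$. The maximal theorem in $L_{p_0}$ shows that the projection of $E_\xi$ on the $y$-plane has area at most $N\Lambda^{-2p_0}$.

\emph{Step 2. Putting the slices together.} Consider the Lipschitz map $x\to(y,\xi(x))$. It is injective on $E$, since \eqref{4.2} with $y=y_0$ shows that $z_0$ is the only maximum point of $v(y_0,\cdot)$. By Step 1 and Fubini's theorem, the image of $E$ has measure at most $N\mu^n\Lambda^{-2p_0}$.

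Almost everywhere on $E$ we have $D_z^2u\leq2\mu$ by \eqref{4.1}, and so
$$
-D_z^2(u+\Psi)\geq-(\mu/\tau)D_z^2\Gamma\geq0 .
$$
By Fischer's inequality for nonnegative matrices,
$$
\det(-D^2\Gamma)\leq\det(-D_y^2\Gamma)\det(-D_z^2\Gamma)\leq N\det(-D_z^2\Gamma).
$$
Thus the absolute value of the Jacobian of our map is at least $N^{-1}(\mu/\tau)^n\det(-D^2\Gamma)$ on $E$. The area formula gives
$$
(\mu/\tau)^n\tau^d\leq N\mu^n\Lambda^{-2p_0}.
$$
Since $d-n=2$, we get $\tau\leq N\Lambda^{-p_0}$. The lemma is proved.

\begin{theorem}\label{t4.2}
Let $\chi\in(0,1)$, $M\geq1$, and
\begin{equation}\label{4.5}
1<p<p_0,\qquad (2-\chi)p<2 .
\end{equation}
Let $u$ be regular, $\|u\|_{C^\chi(G)}\leq M$, and $u\in S(M\rho^{\chi-2})$ in $G$. Then, for any Green measure $m$,
$$
\int|D^2u|^p\,dm\leq N\int|DD_zu|^p\,dm+N .
$$
\end{theorem}

Proof. Put $e(x)=\sup_{r\leq\rho(x)/20}e(x,r)$ and
$$
T(x)=M\rho^{\chi-2}(x)+\sup_{r\leq\rho(x)/2}\frac1{m(B_r(x))}\int_{B_r(x)}|DD_zu|\,dm .
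$$
We have $|D^2u|\leq Ne$ almost everywhere. Since $\rho e$ is bounded and $p<2$, the integral $\int e^p\,dm$ is finite by \eqref{3.2}. The maximal theorem for centered balls holds for every Radon measure, so by \eqref{3.2} and \eqref{4.5}
\begin{equation}\label{4.6}
\int T^p\,dm\leq N\int|DD_zu|^p\,dm+N .
\end{equation}

We claim that for any $\Lambda\geq100$ there is a small $\kappa>0$, independent of $u$ and $m$, such that for all $\lambda>0$
\begin{equation}\label{4.7}
m(E)\leq N\Lambda^{-p_0}m(e\geq\lambda),\qquad E:=\{\Lambda\lambda<e\leq2\Lambda\lambda,\ T\leq\kappa\lambda\},
\end{equation}
where $N$ is independent of $\Lambda$.

For $x\in E$ let $r(x)$ be the largest $r\leq\rho(x)/2$ for which $e(x,r)\geq4\lambda$. Since $e(x,r)\leq Mr^{\chi-2}$ and $M\rho^{\chi-2}(x)\leq\kappa\lambda$, we have $r(x)\leq\kappa^{1/2}\rho(x)$. For small $\kappa$, therefore, Lemma \ref{l3.3} applies to all the balls used below. If $\bar x\in B_{r(x)}(x)$, then $e(\bar x,2r(x))\geq\lambda$. Thus $B_{r(x)}(x)\subset\{e\geq\lambda\}$. By Vitali's lemma there are points $x_j\in E$ such that the balls $B_{r(x_j)}(x_j)$ are disjoint and the balls $B_{5r(x_j)}(x_j)$ cover $E$.

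Fix $j$, and let $R=5r(x_j)$ and $x_0\in E\cap B_R(x_j)$. By the choice of $r(x_j)$ there is an affine $l$ such that $|u-l|\leq100\lambda R^2$ in $B_{5R}(x_j)$. For $R/2\leq r\leq\rho(x_0)/20$ we have $e(x_0,r)\leq9e(x_j,3r)\leq36\lambda$. Hence $e(x_0,r)>\Lambda\lambda$ for some $r<R/2$.

Now let $r\leq6R$. In $B_{2r}(x_0)$ the function $u$ differs from an affine function by at most $8\Lambda\lambda r^2$. Since $T(x_0)\leq\kappa\lambda$, the set where $|DD_zu|>\kappa^{1/2}\lambda$ has relative $m$-measure at most $\kappa^{1/2}$ in this ball. By Lemma \ref{l3.3} (ii) its relative Lebesgue measure is small together with $\kappa$. Given $\varepsilon>0$, Lemma \ref{l3.2} therefore yields, for small $\kappa=\kappa(\varepsilon,\Lambda)$, vectors $q_r$ such that
$$
|u(y,z)-u(y,z_0)-q_r\cdot(z-z_0)|\leq\varepsilon\lambda r^2\quad\text{in }B_r(x_0).
$$
It follows that $|q_r-q_{r/2}|\leq N\varepsilon\lambda r$, and hence $|q_r-D_zu(x_0)|\leq N\varepsilon\lambda r$. Consequently, the left-hand side of \eqref{4.1} is at most $N\varepsilon\lambda|x-x_0|^2$ in $B_{6R}(x_0)$.

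For small $\varepsilon$ we can now apply Lemma \ref{l4.1}, with $\Lambda/100$ in place of $\Lambda$, to the function $(u-l)(x_j+Rx)/(100\lambda R^2)$. Using also Lemma \ref{l3.3} (i), we find that
$$
m(E\cap B_R(x_j))\leq N\Lambda^{-p_0}m(B_{r(x_j)}(x_j)).
$$
Summation over $j$ gives \eqref{4.7}.

By \eqref{4.7},
$$
m(\Lambda\lambda<e\leq2\Lambda\lambda)\leq N\Lambda^{-p_0}m(e\geq\lambda)+m(T>\kappa\lambda).
$$
We multiply by $p\lambda^{p-1}$ and integrate in $\lambda$ to get
$$
(1-2^{-p})\Lambda^{-p}\int e^p\,dm\leq N\Lambda^{-p_0}\int e^p\,dm+\kappa^{-p}\int T^p\,dm .
$$
As $p<p_0$, the first term on the right can be absorbed by taking $\Lambda$ large. It remains to use \eqref{4.6}. The theorem is proved.

\section{Dependence of solutions on the operator}\label{s5}

\begin{theorem}\label{t5.1}
Let $\chi\in(0,1)$, $M,K_1\geq1$, and $Q=K_1^{1-\chi}$, and let $p$ satisfy \eqref{4.5}. Let $H_\sigma$, $\sigma\in[0,1]$, be $\delta$-operators such that $|H_\sigma(0,x)|\leq M$ and, for a constant $\kappa>0$,
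\begin{align}
|H_\sigma(\su,y,z)-H_\sigma(\su,y,\bar z)|&\leq K_1|z-\bar z|(1+|\su|),\label{5.1}\\
|H_\sigma(\su,x)-H_{\bar\sigma}(\su,x)|&\leq\kappa|\sigma-\bar\sigma|(Q+|\su|)^p.\label{5.2}
\end{align}
Suppose that the equations $H_\sigma[u_\sigma]=0$ have regular solutions $u_\sigma\in\cR(\chi,M)$ with common boundary values. Then
$$
|u_0-u_1|\leq N\kappa Q^p\quad\text{in }G,
$$
where $N$ depends only on $d,\delta,G,\chi,p,M$.
\end{theorem}

Proof. It suffices to show that, for each $\sigma$,
\begin{equation}\label{5.3}
\limsup_{s\to0}|s|^{-1}\sup_G(u_\sigma-u_{\sigma+s})\leq N\kappa Q^p .
\end{equation}
Indeed, the same bound for $u_{\sigma+s}-u_\sigma$ follows by considering $-H_\sigma(-\su,x)$, and then $u_\sigma(x)$ is Lipschitz continuous in $\sigma$ with constant $N\kappa Q^p$.

Fix $\sigma$ and write $u=u_\sigma$, $H=H_\sigma$. By Hadamard's formula $u\in S(N\rho^{\chi-2})$, so Theorem \ref{t4.2} applies to $u$.

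\emph{Step 1. Weights.} Put $\theta=1/K_1$ and $\lambda=Q\rho^{\chi-2}$. By \eqref{3.2},
\begin{equation}\label{5.4}
\int\lambda^p\,dm\leq NQ^p
\end{equation}
for all Green measures. Let $\bar\rho$ be a regularized distance, that is, a smooth function with $\rho/N\leq\bar\rho\leq\rho/4$ and $|D^k\bar\rho|\leq N\rho^{1-k}$ for $k=1,2$. Let $\psi(x)$ be the mollification of $D_zu$ at the point $x$ with radius $\theta\bar\rho(x)$, and set $q=D_zu-\psi$. Since $u\in\cR(\chi,M)$, the oscillation of $D_zu$ in the ball of mollification is at most $N\theta^\chi\rho^{\chi-1}=N\theta\rho\lambda$. Therefore
\begin{equation}\label{5.5}
|q|\leq N\theta\rho\lambda,\qquad |\psi|+|D\psi|\leq N\lambda,\qquad |D^2\psi|\leq N\lambda/(\theta\rho).
\end{equation}
Also $Q+|u|+|Du|\leq N\lambda$.

Take a small $\rho_0>0$. Multiplying a power of $\bar\rho$ by a cut-off function, we construct a nonnegative $\eta\in C_0^\infty(G)$ such that
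\begin{equation}\label{5.6}
\eta^2\geq\lambda^{p-2}\ \text{ in }G_{\rho_0},\qquad \eta^2+\rho^2|D\eta|^2+\rho^2\eta|D^2\eta|\leq N\lambda^{p-2},
\end{equation}
with $N$ independent of $\rho_0$.

\emph{Step 2. Sup-convolution in $z$.} For small $\varepsilon>0$ define
$$
u^\varepsilon(x)=\max_{|\zeta|\leq R}\big[u(y,z+\varepsilon\eta(x)\zeta)-\varepsilon\eta(x)\zeta\cdot\psi(x)-\varepsilon|\zeta|^2/2\big],
$$
where $R=1+\sup|\eta q|$. Clearly $u^\varepsilon\geq u$, with equality where $\eta=0$. In this step the constants in $O(\cdot)$ may depend on anything except $\varepsilon$, and $o(1)$ denotes functions tending to zero in $L_d(G)$ as $\varepsilon\downarrow0$.

Recall that $u$ is of class $C^{1,1}$ near the support of $\eta$. Hence, for small $\varepsilon$, the expression in the brackets is strictly concave in $\zeta$. Its maximum is attained at $\zeta=\eta q^\varepsilon$, where
$$
q^\varepsilon(x)=D_zu(\bar x)-\psi(x),\qquad \bar x=(y,z+\varepsilon\eta^2(x)q^\varepsilon(x)).
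$$
By the contraction principle these relations determine $q^\varepsilon$, which is Lipschitz continuous near the support of $\eta$ uniformly in $\varepsilon$. Thus $x\to\bar x$ is a bi-Lipschitz map whose derivative differs from the identity by $O(\varepsilon)$. It follows that $H[u](\bar x)=0$ for almost all $x$. It also follows that, on the support of $\eta$, we have $q^\varepsilon\to q$ uniformly, while $Dq^\varepsilon\to Dq$ and $D^2u(\bar x)\to D^2u(x)$ boundedly in measure.

Differentiating at the maximum point, we find
\begin{align*}
u^\varepsilon(x)&=u(\bar x)-\varepsilon\eta^2\big(q^\varepsilon\cdot\psi+|q^\varepsilon|^2/2\big),\\
Du^\varepsilon(x)&=Du(\bar x)+\varepsilon\big(\eta|q^\varepsilon|^2D\eta-\eta^2q^\varepsilon_kD\psi_k\big).
\end{align*}
In particular, $u^\varepsilon$ is regular. We differentiate once more and use the relation $(D_iD_{z_k}u)(\bar x)=D_iq_k^\varepsilon+D_i\psi_k+O(\varepsilon)$. The terms containing $D_i\psi_kD_j(\eta^2q_k^\varepsilon)$ cancel, and we get
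$$
D^2u^\varepsilon(x)=D^2u(\bar x)+\varepsilon(Y+o(1)),
$$
$$
Y_{ij}=D_iq_k\,D_j(\eta^2q_k)+D_j(\eta|q|^2D_i\eta)-\eta^2q_kD_{ij}\psi_k .
$$
By \eqref{5.5}, \eqref{5.6}, and Young's inequality, for any $a\in\bS_\delta$,
$$
a_{ij}Y_{ij}\geq\frac\delta2\eta^2|Dq|^2-N\lambda^p\geq\frac\delta4\eta^2|DD_zu|^2-N\lambda^p .
$$
The same bounds show that $u^\varepsilon(x)-u(\bar x)$ and $Du^\varepsilon(x)-Du(\bar x)$ do not exceed $\varepsilon(N\lambda^p+o(1))$ in magnitude.

The points $x$ and $\bar x$ have the same $y$-component. By \eqref{5.1}, replacing $\bar x$ with $x$ in the last argument of $H$ therefore costs at most
$$
K_1|\bar x-x|\big(N\lambda+|D^2u(\bar x)|\big)\leq\varepsilon\big(N\lambda^p+N\lambda^{p-1}|D^2u|+o(1)\big).
$$
Here we used the equality $K_1\theta=1$. Finally, since $p<2$, we have $|DD_zu|^p\leq\lambda^{p-2}|DD_zu|^2+\lambda^p$. Comparing $H[u^\varepsilon](x)$ with $H[u](\bar x)=0$, we conclude that
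\begin{equation}\label{5.7}
H[u^\varepsilon]\geq\varepsilon\Big(\frac\delta4|DD_zu|^pI_{G_{\rho_0}}-N\lambda^{p-1}|D^2u|-N\lambda^p+o(1)\Big).
\end{equation}

\emph{Step 3. Comparison.} Take $\varepsilon=N_1\kappa|s|$, where $N_1$ is to be chosen. For some $L\in\cL_\delta$ we have $L(u^\varepsilon-u_{\sigma+s})=H_{\sigma+s}[u^\varepsilon]$. By \eqref{5.2}, \eqref{5.7}, and Young's inequality, this is at least $\kappa|s|(h+o(1))$, where
$$
h=\frac{\delta}{4}N_1|DD_zu|^pI_{G_{\rho_0}}-N_2|D^2u|^p-N_3\lambda^p
$$
and $N_2$ is independent of $N_1$. By Theorem \ref{t4.2}, \eqref{5.4}, and \eqref{3.2}, we can fix $N_1$ so large that, for every Green measure,
$$
-\int h\,dm\leq NQ^p+N\big\||D^2u|^p\big\|_{L_d(G\setminus G_{\rho_0})}.
$$
Since $u\leq u^\varepsilon$ and $u^\varepsilon=u_{\sigma+s}$ on $\partial G$, inequality \eqref{3.3} shows that the left-hand side of \eqref{5.3} is at most $\kappa$ times the right-hand side of the last estimate. Letting $\rho_0\downarrow0$ we obtain \eqref{5.3}. The theorem is proved.

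\section{Proof of Theorem \ref{t2.2}}\label{s6}

We begin with a reduction, in which $\delta$ and $\chi$ are still arbitrary. Let $H$ be a $\delta$-operator and $u$ a regular function such that
\begin{equation}\label{6.1}
H[u]=0,\qquad |H(0,x)|\leq M_0,\qquad \|u\|_{C^\chi(G)}\leq M_0 .
\end{equation}
In this section constants $N$ may depend on $d,\delta,G,\chi,M_0$. Put
$$
\cN=1+M_0+\sup_G\rho^{1-\chi}|Du|,
$$
which is finite. For $x_0\in G$ and $R=\rho(x_0)$ set
$$
v(x)=\cN^{-1}R^{-\chi}[u(x_0+Rx)-u(x_0)].
$$
In $B_{3/4}$ we have $|v|+|Dv|\leq N$ and $v\in S(N)$. Suppose we can show that
\begin{equation}\label{6.2}
\inf_l\sup_{B_r(x_1)}|v-l|\leq Nr^{1+\chi}\qquad\text{for }x_1\in B_{1/2},\ r\leq1/4 .
\end{equation}
Then $[Dv]_{C^\chi(B_{1/2})}\leq N$, that is, $R[Du]_{C^\chi(B_{R/2}(x_0))}\leq N\cN$. By interpolation,
$$
R^{1-\chi}|Du(x_0)|\leq N\varepsilon^\chi\cN+\varepsilon^{\chi-1}M_0,\qquad 0<\varepsilon<1/2 .
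$$
Taking $\varepsilon$ small we get $\cN\leq N$, and hence $u\in\cR(\chi,N)$. Thus only \eqref{6.2} has to be checked in Lemmas \ref{l6.1} and \ref{l6.3}.

\begin{lemma}\label{l6.1}
There is $\chi_1=\chi_1(d,\delta)>0$ such that, if $\chi\leq\chi_1$, $H$ is independent of $z$, and \eqref{6.1} holds, then $u\in\cR(\chi,N)$.
\end{lemma}

Proof. The differences $u(y,z+\zeta)-u(y,z)$ satisfy homogeneous equations with operators from $\cL_\delta$. By the Krylov--Safonov theorem, $[D_zv]_{C^\chi(B_{5/8})}\leq N$ if $\chi_1$ is small. We also require that $\chi_1<1-1/p_0$.

Move the origin to $x_1$ and subtract $D_zv(x_1)\cdot z$ from $v$. For $r\leq1/16$, in the cylinder $C_r=\{|y|\leq r,|z|\leq r\}$ we then have
$$
|v(y,z)-v(y,0)|\leq N_1r^\chi|z| .
$$
It follows that the extrema in
$$
U(y)=\max_{|z|\leq r}\big[v-2N_1r^{\chi-1}|z|^2\big],\qquad V(y)=\min_{|z|\leq r}\big[v+2N_1r^{\chi-1}|z|^2\big]
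$$
are attained at interior points, and that $U$ and $V$ differ from $v(y,0)$ by at most $N_1r^{1+\chi}$. These functions are a planar $Nr^{\chi-1}$-subsolution and a planar $Nr^{\chi-1}$-supersolution, and $U-2N_1r^{1+\chi}\leq V$.

Let $\omega(r)$ be the distance in $C(C_r)$ from $v$ to the affine functions of $y$. We subtract the best such function and apply Lemma \ref{l3.1} after a dilation. The resulting $\Theta$ differs from $v$ by at most $Nr^{1+\chi}$ in $C_r$. Since $W^2_{2p_0}\subset C^{2-1/p_0}$ in the plane, we get
$$
\omega(\theta r)\leq N\theta^{2-1/p_0}\omega(r)+Nr^{1+\chi},\qquad\theta\leq1/2 .
$$
Because $1+\chi<2-1/p_0$, iteration with a small fixed $\theta$ yields \eqref{6.2}. The lemma is proved.

\begin{lemma}\label{l6.2}
There are $\chi_2>0$ and $N$, depending only on $d$ and $\delta$, with the following property. Let $H=H(\su'',y)$ be a $\delta$-operator with $H(0,y)=0$. Let $0<t\leq\delta/2$, $v\in C^{1,1}_{loc}(B_2)$, and
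$$
|v|\leq1,\qquad |H[v]|\leq t(1+|D^2v|)\quad\text{in }B_2 .
$$
Then there is a function $h$ such that $|v-h|\leq Nt$ in $B_1$ and $\|h\|_{C^{1+\chi_2}(B_{1/2})}\leq N$.
\end{lemma}

Proof. The function $v$ satisfies a linear equation with coefficients in $\bS_{\delta/2}$ and free term bounded by one. Hence one of its H\"older norms in $\bar B_1$ is bounded by $N$. Let $P=P_{\delta/2}$, take $K\geq0$ such that $P[v]\leq K$ in $B_1$, and set
$$
H_\sigma=\max\big(H+(2\sigma-1)t(1+|\su''|),\,P-K\big).
$$
By Theorem \ref{t2.1} there are regular solutions $h_\sigma$ of $H_\sigma[h_\sigma]=0$ in $B_1$ equal to $v$ on $\partial B_1$. Since $H_0[v]\leq0\leq H_1[v]$, we have $h_0\leq v\leq h_1$.

The global Krylov--Safonov estimate (Corollary 9.29 of \cite{GT}) and Lemma \ref{l6.1} give $h_\sigma\in\cR(\chi_2,N)$, where $\chi_2$ and $N$ depend only on $d$ and $\delta$. The operators $H_\sigma$ are independent of $z$, so Theorem \ref{t5.1} applies with $K_1=1$ and $\kappa=2t$. It yields $h_1-h_0\leq Nt$, and we may take $h=h_0$. The lemma is proved.

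\begin{lemma}\label{l6.3}
Let $\chi\leq\chi_2/2$ and let \eqref{6.1} hold. Suppose that, for $|z-\bar z|\leq1$,
\begin{equation}\label{6.3}
|H(\su,y,z)-H(\su,y,\bar z)|\leq M_0\big(|z-\bar z|^{1/4}|\su''|+1+|\su'|\big).
\end{equation}
Then $u\in\cR(\chi,N)$.
\end{lemma}

Proof. Fix $x_1\in B_{1/2}$. In $H$ set $\su'=0$, freeze $z$ at the value corresponding to $x_1$, and subtract the value at $\su''=0$. After the rescaling that turns $u$ into $v$, we obtain a $\delta$-operator $\bar H(\su'',y)$ such that $\bar H(0,y)=0$ and, for small $r$,
$$
|\bar H[v]|\leq Nr^{1/4}|D^2v|+N\quad\text{in }B_{2r}(x_1).
$$

Suppose that $|v-l|\leq N_1r^{1+\chi}$ in $B_{2r}(x_1)$, where $l$ is affine and $N_1\geq1$. Then
$$
\tilde v(x)=(v-l)(x_1+rx)/(N_1r^{1+\chi})
$$
satisfies the assumptions of Lemma \ref{l6.2}, for a rescaled operator, with $t=N(r^{1/4}+r^{1-\chi})$. Hence, for $\theta\leq1/4$, the function $\tilde v$ differs from an affine function in $B_{2\theta}$ by at most $Nt+N\theta^{1+\chi_2}$. We can choose first $\theta$ and then $r_1$, independently of $N_1$, so that this is at most $\theta^{1+\chi}$ for $r\leq r_1$. Our supposition then holds with $\theta r$ in place of $r$ and with the same $N_1$. It holds for $r=r_1$ with some $N_1=N$, and induction gives \eqref{6.2}. The lemma is proved.

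We now return to the number $\delta$ of Section \ref{s2} and choose $\chi$. Let $\delta_1=\hat\delta(\delta)$ and $\delta_2=\hat\delta(\delta_1)$, and put
$$
\chi=\min\big(\chi_0(d,\delta),\,\chi_0(d,\delta_1),\,\chi_2(d,\delta_2)/2\big).
$$
The operators in \eqref{2.1} are $\delta_2$-operators. They satisfy \eqref{6.3} with a constant independent of $K$, because $\gamma\geq1/4$, and at $\su=0$ they are bounded by $K_0$. Theorem \ref{t2.1} bounds the $C^\chi(G)$ norms of $u_K$ and $v_K$. Hence Lemma \ref{l6.3} applies, and Theorem \ref{t2.2} is proved.

\section{Proof of Theorem \ref{t2.3}}\label{s7}

We use Theorem \ref{t5.1} with $\delta_2$ in place of $\delta$, and fix $p=p(d,\delta)$ satisfying the corresponding condition \eqref{4.5}. For $r\in(0,1]$ let $F^r$ be the mollification of $F(\su,y,z)$ in $z$ with radius $r$.

\emph{Step 1.} First let $F$ be an arbitrary $\delta$-operator such that $|F(0,x)|\leq K_0$ and
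\begin{equation}\label{7.1}
|F(\su,y,z)-F(\su,y,\bar z)|\leq K_2|z-\bar z|^\gamma(1+|\su|).
\end{equation}
In this step $N$ may depend on $K_0$ and $K_2$. The operators $F^r$ also satisfy \eqref{7.1}. Furthermore, $|F^r-F|\leq Nr^\gamma(1+|\su|)$, and both $F^r$ and $F^{r/2}$ satisfy \eqref{5.1} with $K_1=Nr^{\gamma-1}$. Thus
$$
Q=Nr^{-(1-\gamma)(1-\chi)}.
$$
Denote by $u^r_K$ and $v^r_K$ the solutions of \eqref{2.1} with $F^r$ in place of $F$.

We will apply Theorem \ref{t5.1} to two families of operators. For both families, regular solutions with boundary data $g$ exist by Theorem \ref{t2.1}. By Lemma \ref{l6.3} and the choice of $\chi$, they belong to $\cR(\chi,N)$ with $N$ independent of all the parameters of the family.

The first family is
$$
H_\sigma=\max\big((1-\sigma)F^r+\sigma F^{r/2},\,P-K\big).
$$
Since $1+|\su|\leq Q^{1-p}(Q+|\su|)^p$, condition \eqref{5.2} holds with $\kappa=Nr^\gamma Q^{1-p}$. Hence
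$$
|u_K^r-u_K^{r/2}|\leq Nr^\gamma Q=Nr^{\chi^2/4},
$$
where we used the identity $\gamma-(1-\gamma)(1-\chi)=\chi^2/4$. For fixed $K$ we have $u_K^r\to u_K$ as $r\downarrow0$, by Aleksandrov's estimate and the inclusion $u_K\in W^2_d(G)$. Summing over the radii $2^{-k}r$, and then applying the result to $-F(-\su,x)$ and $-g$, we obtain
\begin{equation}\label{7.2}
|u_K-u_K^r|+|v_K-v_K^r|\leq Nr^{\chi^2/4}.
\end{equation}

The second family connects $u^r_K$ with $v^r_K$. Put
$$
F^+=\max(F^r,P-K),\qquad F^-=\min(F^r,-P(-\su)+K),
$$
and, for $K'\geq0$,
$$
H_\sigma=\max\big((1-\sigma)F^++\sigma F^-,\,P_{\delta_1}-K'\big).
$$
We have
$$
0\leq F^+-F^-\leq2\big(N(1+|\su|)-K\big)_+\leq NK^{1-p}(1+|\su|)^p .
$$
By Theorem \ref{t5.1} the solutions corresponding to $\sigma=0$ and $\sigma=1$ differ by at most $NK^{1-p}Q^p$. As $K'\to\infty$ these solutions tend to $u_K^r$ and $v_K^r$, because
$$
H_0[u^r_K]=(P_{\delta_1}[u_K^r]-K')_+\to0,\qquad H_1[v^r_K]=(P_{\delta_1}[v_K^r]-K')_+\to0
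$$
in $L_d(G)$. Combining this with \eqref{7.2} and the bound $Q\leq N/r$, we get
$$
u_K-v_K\leq Nr^{\chi^2/4}+Nr^{-p}K^{1-p}.
$$
The choice $r=K^{-(p-1)/(2p)}$ gives $u_K-v_K\leq NK^{-\xi}$ with $\xi=\xi(d,\delta)>0$. This proves the second assertion of the theorem.

\emph{Step 2.} Now let $F$ be the Isaacs operator with measurable $b,c,f$ (cf.\ \cite{JS}, \cite{Kr17}). Take $M$ from Theorem \ref{t2.2} and set
$$
F_0(\su'',x)=\sup_{\alpha\in A}\inf_{\beta\in B}a_{ij}^{\alpha\beta}(x)\su''_{ij},\qquad R(\su)=K_0+\delta^{-1}\Big(M+\sum_{k=1}^d|\su'_k|\Big).
$$
Then $|F-F_0|\leq R$ whenever $|\su_0'|\leq M$. The function
$$
\tilde F^r=\max\big(F_0-R,\,\min(F^r,F_0+R)\big)
$$
is a $\delta$-operator with $|\tilde F^r(0,x)|\leq K_0$, and it satisfies \eqref{7.1} with $K_2$ depending on $r$. Let $\tilde u^r_K$ and $\tilde v^r_K$ be the corresponding solutions of \eqref{2.1}. By Step 1, $\tilde u_K^r-\tilde v_K^r\to0$ uniformly as $K\to\infty$ for each fixed $r$. It remains to prove that
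\begin{equation}\label{7.3}
\lim_{r\downarrow0}\,\sup_K\,\sup_G\big(|u_K-\tilde u^r_K|+|v_K-\tilde v^r_K|\big)=0 .
\end{equation}

We only consider $u_K$, since $v_K$ is treated in the same way. For some $L\in\cL_{\delta_2}$ we have
$$
|L(u_K-\tilde u^r_K)|\leq h_{K,r}:=|\tilde F^r[u_K]-F[u_K]| .
$$
Both $\tilde F^r[u_K]$ and $F[u_K]$ lie between $F_0[u_K]-R[u_K]$ and $F_0[u_K]+R[u_K]$, and the first is the point of this interval nearest to $F^r[u_K]$. Therefore, by Theorem \ref{t2.2},
$$
h_{K,r}\leq\min\big(N\rho^{-1},\,|F^r[u_K]-F[u_K]|\big).
$$
By \eqref{3.2}, the integral of $h_{K,r}$ over $G\setminus G_{\rho_0}$ with respect to any Green measure is at most $N\rho_0^{1/2}$.

In $G_{\rho_0}$ the functions $h_{K,r}$, $u_K$, and $Du_K$ are bounded uniformly in $K$ and $r$. By Lin's $W^2_\varepsilon$ estimate \cite{Li}, the measure of $G_{\rho_0}\cap\{|D^2u_K|>\lambda\}$ tends to zero as $\lambda\to\infty$, uniformly in $K$. For each fixed $\lambda$,
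$$
\sup_{|\su|\leq\lambda}|F^r(\su,\cdot)-F(\su,\cdot)|\to0\quad\text{in }L_1(G)\quad\text{as }r\downarrow0,
$$
since this is true for each $\su$ and the functions are uniformly Lipschitz continuous in $\su$. It follows that $h_{K,r}\to0$ in $L_d(G_{\rho_0})$ as $r\downarrow0$, uniformly in $K$. We now use \eqref{3.2} and \eqref{3.3} and then let $\rho_0\downarrow0$. This gives \eqref{7.3}, and the theorem is proved.

\end{document}
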